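\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Gro}{\mathfrak{G}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf The Largest Supports of Schubert and\\[4pt] Grothendieck Polynomials}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\sc Abstract.}
We determine the asymptotics of the maximum number of monomials in a Schubert
polynomial, and in a Grothendieck polynomial, indexed by a permutation in $S_n$.
This solves a problem of Guo and Lin, and disproves their conjecture that the
first maximum is attained by layered permutations.

\section{Introduction}

The Schubert polynomials $\Sch_w(x)$, $w\in S_n$, of Lascoux and
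Sch\"utzenberger \cite{LS} represent the cohomology classes of Schubert
varieties in the flag variety. The Grothendieck polynomials $\Gro_w(x)$ play
the same role in $K$-theory. The support $\supp(f)$ of a polynomial $f$ is its
set of exponent vectors. Fink, M\'esz\'aros and St.\,Dizier \cite{FMS} proved
that $\supp(\Sch_w)$ consists of all lattice points in the Newton polytope of
$\Sch_w$, as predicted by Monical, Tokcan and Yong \cite{MTY}.

Stanley \cite{Sta} asked how large the sum of the coefficients of $\Sch_w$ can
be. Guo and Lin \cite{GL} raised the parallel problem for the number of
monomials, namely, to find the asymptotic behavior of
\[\beta(n)=\max_{w\in S_n}|\supp(\Sch_w)|.\]
They also conjectured that the maximum is attained by layered permutations. A
permutation is \emph{layered} if it is obtained by cutting $12\cdots n$ into
intervals and reversing each of them.

Every monomial of $\Sch_w$ or $\Gro_w$ divides
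$x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$, which has $n!$ divisors. The largest
number of these divisors having the same degree is asymptotic to
\[M_n=\frac{6}{\sqrt{2\pi}}\cdot\frac{n!}{n^{3/2}},\]
so $\beta(n)\le(1+o(1))M_n$. To our knowledge, the best lower bounds are those
of Chou and Setiabrata \cite{CS}. They found layered permutations whose
Schubert polynomials have asymptotically at least $n!/4^n$ monomials, and
others whose Grothendieck polynomials have asymptotically at least
$n!/e^{\sqrt{2n}\ln n}$ monomials. This determines $\ln\beta(n)$ to first
order, but leaves an exponential gap for $\beta(n)$. We close the gap and find
the constant.

\begin{theo}\label{main}
As $n\to\infty$,
\[\beta(n)\sim\Bigl(1-\frac{1}{2\sqrt e}\Bigr)M_n.\]
\end{theo}

Thus a single Schubert polynomial can contain about $69.67\%$ of all the
available monomials of middle degree. Layered permutations stay below
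$60.4\%$.

\begin{theo}\label{layered}
Uniformly over all layered permutations $w\in S_n$,
\[|\supp(\Sch_w)|\le\Bigl(\frac{1+\sqrt2}{4}+o(1)\Bigr)M_n.\]
Hence, for all sufficiently large $n$, no layered permutation attains
$\beta(n)$.
\end{theo}

The constant of Theorem \ref{main} also governs Grothendieck polynomials.

\begin{theo}\label{groth}
As $n\to\infty$,
\[\max_{w\in S_n}|\supp(\Gro_w)|\sim\Bigl(1-\frac{1}{2\sqrt e}\Bigr)n!.\]
\end{theo}

Our starting point is the method of Fan, Guo, Peng and Sun \cite{FGPS} for key
polynomials. They view exponent vectors as weights of column-strict flagged
fillings of a diagram, and adjust a weight by replacing letters within
columns. In Section \ref{fill} we apply this encoding to Rothe diagrams and
record a condition under which a prescribed weight can be reached. In Section
\ref{proofs}, counting the letters missing from the columns gives the upper
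bounds. We then construct permutations for which almost every vector not
excluded by an obvious obstruction is the weight of a filling. Section
\ref{grsec} proves Theorem \ref{groth}. The lower bound there is the only step
that relies on the recent convexity theorem of \cite{Cid,NW}. We do not
determine the first $n$ for which the conjecture of Guo and Lin fails.

\section{Schubert polynomials and flagged fillings}\label{fill}

Let $\partial_if=(f-s_if)/(x_i-x_{i+1})$, where $s_i$ exchanges $x_i$ and
$x_{i+1}$. For the longest permutation $w_0$, set
$\Sch_{w_0}=\Gro_{w_0}=x_1^{n-1}\cdots x_{n-1}$. For $w(i)>w(i+1)$, set
\[\Sch_{ws_i}=\partial_i\Sch_w,\qquad
\Gro_{ws_i}=\partial_i\bigl((1-x_{i+1})\Gro_w\bigr).\]
The degree of the homogeneous polynomial $\Sch_w$ is the number $\ell(w)$ of
inversions of $w$. We write $[k]=\{1,\ldots,k\}$, $y_+=\max(y,0)$ and
$|\alpha|=\sum_i\alpha_i$. Vectors are compared coordinatewise.

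A \emph{diagram} is a list $D=(D_1,\ldots,D_n)$ of subsets of $[n]$. It has a
box in row $i$ and column $j$ when $i\in D_j$, and $|D|$ is its number of
boxes. By a \emph{filling} we always mean a column-strict flagged filling:
each box in row $i$ receives a letter from $[i]$, and the letters in each
column are distinct. Its \emph{weight} is the vector whose $i$-th entry counts
the letters $i$. Up to an order of the columns, which does not affect weights,
the Rothe diagram $D(w)$ is given by
\[D_j=\{i<j\colon w(i)>w(j)\}.\]
The following result is due to Fink, M\'esz\'aros and St.\,Dizier \cite{FMS}.
For its form in terms of fillings, see \cite{ARY} and \cite[Section 3]{FGPS}.

\begin{theo}\label{support}
The set $\supp(\Sch_w)$ is the set of weights of fillings of $D(w)$.
\end{theo}

Let $\lambda_j=\max D_j$, with $\lambda_j=0$ if $D_j$ is empty, and put
\[m_i(D)=\#\{j\colon\lambda_j\ge i\}.\]
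The letter $i$ occurs at most $m_i(D)$ times in a filling. A \emph{cut} is an
integer vector $\tau$ with $0\le\tau_j\le\lambda_j$ for all $j$. Given a cut,
put $k_i=\#\{j\colon\tau_j\ge i\}$. The next lemma is a flagged version of the
Gale--Ryser theorem, dual to the Schubitope inequalities of \cite{MTY,FMS}.

\begin{lem}\label{hall}
Let $\alpha\in\mathbb Z_{\ge0}^n$. If every cut satisfies
\begin{equation}\label{holes}
\sum_j\bigl|[\tau_j]\setminus D_j\bigr|\ \ge\ \sum_i(k_i-\alpha_i)_+,
\end{equation}
then $D$ has a filling of weight at most $\alpha$. If $|\alpha|\ge|D|$, then
\eqref{holes} holds for any cut satisfying
\begin{equation}\label{boxes}
\sum_j\bigl|D_j\setminus[\tau_j]\bigr|\ \ge\ \sum_i(\alpha_i-k_i)_+.
\end{equation}
\end{lem}

\begin{proof}
Since $\sum_ik_i=\sum_j\tau_j$, inequality \eqref{holes} is equivalent to
\begin{equation}\label{third}
\sum_j\bigl|D_j\cap[\tau_j]\bigr|\le\sum_i\min(\alpha_i,k_i).
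\end{equation}
The right side equals $|\alpha|-\sum_i(\alpha_i-k_i)_+$, which proves the
second assertion.

For the first, form the following network. The source is joined to each box
with capacity $1$. The box in row $i'$ and column $j$ is joined to a node
$(i,j)$, for every $i\le i'$, with infinite capacity. The node $(i,j)$ is
joined to the letter $i$ with capacity $1$, and the letter $i$ to the sink with
capacity $\alpha_i$. An integral flow of value $|D|$ is a filling of weight at
most $\alpha$, and an augmenting path is a chain of replacements of letters
within columns.

Consider a source--sink separation of finite capacity. Let $\tau_j$ be the
largest row index of a box in column $j$ on the source side, or $0$ if there is
none. All nodes $(i,j)$ with $i\le\tau_j$ are on the source side. So the
capacity is at least
$|D|-\sum_j|D_j\cap[\tau_j]|+\sum_i\min(\alpha_i,k_i)$, which is at least $|D|$
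by \eqref{third}. The max-flow min-cut theorem completes the proof.
\end{proof}

We also need to count vectors with a given sum. For nonnegative integers
$m_1,\ldots,m_n$, let $B(m)=\prod_i\{0,1,\ldots,m_i\}$.

\begin{lem}\label{llt}
Suppose that $m_i\le n$ and $\sum_im_i^2\sim n^3/3$. Let $\alpha$ be uniformly
distributed on $B(m)$, and let $\mu=|m|/2$. Then, uniformly in the integer
$\ell$,
\[\Pr(|\alpha|=\ell)=\frac{M_n}{n!}\Bigl(e^{-18(\ell-\mu)^2/n^3}+o(1)\Bigr).\]
\end{lem}

\begin{proof}
The coordinates are independent and bounded by $n$, and $|\alpha|$ has variance
$\sum_im_i(m_i+2)/12\sim n^3/36$. Hence $|\alpha|$ is asymptotically normal. Its
distribution is log-concave with no internal zeros, being a convolution of such
distributions. By Bender \cite{Ben}, an asymptotically normal sequence of such
distributions with variance tending to infinity satisfies the local limit
theorem uniformly.
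\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{layered}}\label{proofs}

Throughout, $\xi=1/(2\sqrt e)=0.30326\ldots$, and $n$ is sufficiently large.

We begin with the upper bounds. Let $U(w)$ be the set of integer vectors
$\alpha$ such that $\alpha'\le\alpha\le m(D(w))$ for some
$\alpha'\in\supp(\Sch_w)$. It contains $\supp(\Sch_w)$.

\begin{theo}\label{upper}
Uniformly for $w\in S_n$,
\[|U(w)|\le(1-\xi+o(1))\,n!\qquad\text{and}\qquad
|\supp(\Sch_w)|\le(1-\xi+o(1))M_n.\]
\end{theo}

\begin{proof}
Fix $\eps>0$, and let $R$ be the set of $i$ such that $w(i)<w(j)$ for some
$j>i$.

Case 1. $|R|\ge(\xi-\eps)n$. For $i\in R$, take the least $j>i$ with
$w(j)>w(i)$. Then $\lambda_j<i$. Hence $U(w)\subseteq B(m)$, where $m_i=n-i-1$
for $i\in R$ and $m_i=n-i$ otherwise. We have
\[\frac{|B(m)|}{n!}=\prod_{i\in R}\frac{n-i}{n-i+1}
\le\prod_{i=1}^{|R|}\frac{n-i}{n-i+1}=1-\frac{|R|}{n}\le1-\xi+\eps.\]
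By Lemma \ref{llt}, at most $(1-\xi+\eps+o(1))M_n$ vectors of $B(m)$ have sum
$\ell(w)$.

Case 2. $|R|<(\xi-\eps)n$. In a filling of $D(w)$, the number of letters of
$[j-1]$ missing from column $j$ is $\#\{i<j\colon w(i)<w(j)\}\le|R|$. Sum this
over the last $d=\lfloor n/\sqrt e\rfloor$ columns. Exactly $\min(d,n-i)$ of
them have $j>i$. Thus every $\alpha\in\supp(\Sch_w)$, and therefore every
$\alpha\in U(w)$, satisfies
\[Y(\alpha):=\sum_i\bigl(\min(d,n-i)-\alpha_i\bigr)_+\le d|R|<(\xi-\eps)dn.\]
If $\alpha$ is uniform on $B(n-1,\ldots,1,0)$, then $Y$ is a sum of $n$
independent terms in $[0,n]$, with mean
\[\frac{d(d+1)}{2}\Bigl(\frac12+\ln\frac nd+o(1)\Bigr)=(\xi+o(1))dn.\]
Hoeffding's inequality gives $|U(w)|\le e^{-cn}n!$ for some $c=c(\eps)>0$.

Since $\eps$ is arbitrary, both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{layered}]
If $w$ has only one layer, then $\Sch_w$ is a monomial. Otherwise, let the last
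layer have size $yn$ and the preceding one size $zn$. The first column of each
layer is empty. Hence $\supp(\Sch_w)\subseteq B(m)$, where $m_i$ is obtained
from $n-i$ by subtracting $1$ if $i\le(1-y)n$, and a further $1$ if
$i\le(1-y-z)n$. Using $1-2/k\le(1-1/k)^2$ and telescoping as above, we get
\[\frac{|B(m)|}{n!}\le y(y+z)\le\frac{1+\sqrt2}{2}\,(y^2+z^2).\]
If $\ell(w)>n^2/4+n^{8/5}$, then Lemma \ref{llt} gives
$|\supp(\Sch_w)|=o(M_n)$. Otherwise,
$\binom{yn}{2}+\binom{zn}{2}\le\ell(w)$ implies $y^2+z^2\le1/2+o(1)$, and Lemma
\ref{llt} gives the stated bound. The last assertion follows from Theorem
\ref{main}, since $(1+\sqrt2)/4<0.61<1-\xi$.
\end{proof}

It remains to prove the lower bound in Theorem \ref{main}.

\begin{theo}\label{lower}
For every sufficiently small $\eps>0$, we have
$\beta(n)\ge(1-\xi-\eps-o(1))M_n$.
\end{theo}

Fix $\eps$, and put $p=\lceil(\xi+\eps)n\rceil$, $\theta=p/n$ and
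$b=1-\theta$. Define
\[H(\kappa)=\theta\kappa+\frac{\kappa^2}{2}\ln\kappa-\frac{\kappa^2}{4},\qquad
A=\int_0^\theta\frac{\theta-t}{1-t}\,dt=\theta+b\ln b=H'(b),\]
with $H(0)=0$, and
\[\sigma=\frac{H(b)}{A},\qquad
f(t)=\frac{\sigma+(\theta-t)/2}{1-t}\quad(0\le t\le\theta).\]
At $\theta=\xi$ one finds $A\approx0.0515$, $H(b)\approx0.00223$ and
$\sigma\approx0.0433$. So, taking $\eps$ small, we may assume that
\[\theta<0.305,\qquad \eps<0.04<\sigma<0.05,\qquad 0.057<f(t)<0.21.\]
Since $\int_0^\theta\frac{(\theta-t)^2}{2(1-t)}\,dt
=\frac{1-b^2}{4}-b\theta-\frac{b^2}{2}\ln b$, the choice of $\sigma$ gives
\begin{equation}\label{quarter}
\frac{b^2}{2}+\int_0^\theta(\theta-t)f(t)\,dt=\frac14.
\end{equation}

We now construct the permutations. Let $r=\lfloor n^{1/20}\rfloor$, and choose
an integer $h$ with $n^{1/10}\le h<n^{1/10}+r$ such that $q=(p-h)/r$ is an
integer. Call the rows $1,\ldots,h$ \emph{initial}, and divide the rows
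$h+1,\ldots,p$ into $q$ consecutive \emph{runs} of length $r$. Let
$a=(a_1,\ldots,a_q)$ be an integer vector with $0\le a_s\le r-2$. In the $s$-th
run, the first $a_s$ rows are \emph{medium}, the last row is \emph{large}, and
the others are \emph{small}. All rows after $p$ are large as well.

The permutation $w_a$ assigns its values, from lowest to highest, to the
initial, small, medium and large rows. It increases on the initial rows,
decreases on the medium rows, and decreases on the large rows. On the small
rows, it decreases within each run and increases from one run to the next. For
instance, the parameters $n=12$, $h=1$, $r=4$ and $a=(1,1)$ give
\[w_a=1\mid7\ 3\ 2\ 12\mid6\ 5\ 4\ 11\mid10\ 9\ 8.\]

We give column $j$ the same type as row $j$. The columns of $D(w_a)$ are as
follows.
\begin{itemize}
\item[(i)] If $j$ is initial, then $D_j$ is empty.
\item[(ii)] If $j$ is small or medium, then $D_j$ consists of the earlier
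medium and large rows, together with all earlier rows of its own run. So
$\lambda_j=j-1$, except that $D_{h+1}$ is empty.
\item[(iii)] If $j$ is large, then $D_j$ consists of the earlier large rows.
\end{itemize}
It follows that $m_i=m_i(D(w_a))$ does not depend on $a$. It equals $n-h-2$ if
$i$ is initial, $n-i-1$ if $i$ is small or medium, and $n-i$ if $i$ is large.
With $B=B(m)$, we obtain
\begin{equation}\label{boxsize}
|B|\ge\Bigl(1-\frac{h+1}{n}\Bigr)^h\,\frac{n-p}{n}\,n!=(1-\xi-\eps-o(1))\,n!,
\qquad \frac{|m|}{2}=\frac{n^2}{4}+O(n).
\end{equation}

Put $t_s=(h+sr)/n$ and $a_s^\pm=\lfloor r(f(t_s)\pm1/\ln n)\rfloor$. Call $a$
\emph{admissible} if $a^-\le a\le a^+$.

\begin{lem}\label{length}
We have
$\ell(w_{a^\pm})=n^2\bigl(\frac14\pm\frac{\theta^2}{2\ln n}\bigr)+O(n^2/r)$.
Some admissible $a$ satisfies $|\ell(w_a)-n^2/4|\le n$.
\end{lem}

\begin{proof}
Count inversions by their first position. The large rows contribute
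$b^2n^2/2+O(n^2/r)$. A medium row in the $s$-th run contributes
$n(\theta-t_s)+O(n/r)$, a small row fewer than $r$, and an initial row none.
Summing and using \eqref{quarter} proves the first assertion. Increasing one
$a_s$ by $1$ leaves the relative order of $n-1$ entries of $w_a$ unchanged, so
it changes the length by less than $n$. Passing from $a^-$ to $a^+$ by such
steps proves the second.
\end{proof}

For $\alpha\in B$, write $\bar\alpha_i=m_i-\alpha_i$. For an interval
$W\subseteq[n]$ and a positive integer $y$, let
$E(W,y)=\sum_{i\in W}\min\bigl(1,y/(m_i+1)\bigr)$. Call $\alpha$
\emph{typical} if the following conditions hold.
\begin{itemize}
\item[(T1)] For all $W$ and $y$, both $\#\{i\in W\colon\alpha_i<y\}$ and
$\#\{i\in W\colon\bar\alpha_i<y\}$ are at most $(1+1/\ln n)E(W,y)+\ln^4n$.
\item[(T2)] There are no $i<i'\le n/3$ with $i'-i\le n^{1/5}$ and
$\bar\alpha_i,\bar\alpha_{i'}<n^{1/4}$.
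\end{itemize}

\begin{lem}\label{typical}
A uniform $\alpha\in B$ is typical with probability $1-o(1)$. Uniformly in
$\ell$, the probability that $\alpha$ is not typical and $|\alpha|=\ell$ is
$o(n^{-3/2})$.
\end{lem}

\begin{proof}
Each count in (T1) is a sum of independent indicators with mean $E=E(W,y)$. By
Bernstein's inequality, it exceeds $E+s$ with probability at most
$\exp(-s^2/(2E+2s/3))$. For $s=E/\ln n+\ln^4n$, this is at most
$\exp(-\frac13\ln^3n)$. Only $y\le n$ matters, so (T1) fails with probability
at most $2n^3\exp(-\frac13\ln^3n)$.

In (T2) there are at most $n^{6/5}$ pairs, and each violates the condition with
probability $O(n^{-3/2})$. Given the two coordinates in a pair, the event
$|\alpha|=\ell$ has probability $O(n^{-3/2})$, by Lemma \ref{llt} applied to
the other coordinates. Both assertions follow.
\end{proof}

The following lemma is the heart of the proof of Theorem \ref{lower}.

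\begin{lem}\label{key}
Let $a$ be admissible, and let $\alpha\in B$ be typical with
$|\alpha|\ge\ell(w_a)$. Then $D(w_a)$ has a filling of weight at most $\alpha$.
\end{lem}

We prove it by checking every cut in Lemma \ref{hall}. Most cuts are handled by
a continuous version of \eqref{holes}.

\begin{lem}\label{analytic}
Let $u,v$ be nonnegative step functions on $(0,1]$ such that
$u(t)\le(\theta-t)_+$, $v(t)\le\min(b,1-t)$, and $v$ is weakly decreasing. Put
$k=u+v$, $K=\int_0^1k\,dt$, $d=b-v(\theta)$, and
\[J=\int_0^\theta(k-fu)\,dt-\int_0^1\frac{k^2}{2(1-t)}\,dt.\]
If $d\ge\sigma$, then $J\ge\eps K$. If $d<\sigma$, then
\[J\ge0.15\,d^2+(\sigma-d)\int_0^\theta(\theta-t-u)\,dt.\]
\end{lem}

\begin{proof}
Let $\kappa=v(\theta)$. For $t>\theta$ we have $k\le\min(\kappa,1-t)$, so
\[\int_\theta^1\frac{k^2}{2(1-t)}\,dt
\le\frac{\kappa^2}{2}\ln\frac b\kappa+\frac{\kappa^2}{4},\]
where the right side is read as $0$ if $\kappa=0$. For $t\le\theta$, write
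$v=\kappa+z$ with $0\le z\le d$, and put $g=\theta-t-u\ge0$. Expanding with
$1-t=\kappa+d+u+g$ gives
\[k-fu-\frac{k^2}{2(1-t)}=\kappa-\frac{\kappa^2}{2(1-t)}
+\frac{(u/2+z)g+z(d-z/2)+(d-\sigma)u}{1-t}.\]
Therefore
\begin{equation}\label{Jbound}
J\ge H(\kappa)+\int_0^\theta\frac{zd/2+(d-\sigma)u}{1-t}\,dt.
\end{equation}
The function $\frac\kappa2\ln\frac1\kappa+\frac\kappa4$ has maximum $\xi$,
attained at $\kappa=e^{-1/2}$. Hence
$H(\kappa)\ge(\theta-\xi)\kappa\ge\eps\kappa$.

If $d\ge2\sigma$, then $J\ge\eps\kappa+\sigma\int_0^\theta(z+u)\,dt\ge\eps K$,
because $K\le\kappa+\int_0^\theta(z+u)\,dt$. If $\sigma\le d<2\sigma$, then
$\kappa>1/2\ge K$, and again $J\ge\eps K$.

Finally, let $d<\sigma$. On $[1/2,b]$ we have $H''(\kappa)=1+\ln\kappa>0.3$.
Since $H(b)=\sigma A$ and $H'(b)=A$, Taylor's formula yields
$H(\kappa)\ge(\sigma-d)A+0.15\,d^2$. Substituting this in \eqref{Jbound} gives
$J\ge0.15\,d^2+(\sigma-d)\int_0^\theta\frac{g}{1-t}\,dt$, as required.
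\end{proof}

For the remaining cuts we verify \eqref{boxes} one column at a time. Set
$\eta=10^{-4}$.

\begin{lem}\label{suffix}
Let $a$ be admissible and $\alpha$ typical. Let $j\le n/3$, and let
$I\subseteq[\lambda_j]$ be an interval containing $\lambda_j$. Put $L=|I|$ and
$c=|D_j\cap I|$. Set $y=2c$ if $j$ is large, and $y=2\min(L,\eta n)$ otherwise.
Then $\#\{i\in I\colon\bar\alpha_i<y\}\le c$.
\end{lem}

\begin{proof}
Note that $1\le c\le L$. If $L\le n^{1/5}$, then $y<n^{1/4}$, and the count is
at most $1$ by (T2). Suppose that $L>n^{1/5}$.

If $j$ is large, then $c\ge\lfloor(L-h)/r\rfloor\ge n^{1/10}$, and
\[E(I,2c)\le2c\sum_{i\le n/3}\frac1{m_i+1}
=\Bigl(2\ln\frac32+o(1)\Bigr)c<0.82\,c.\]
So (T1) gives the claim.

If $j$ is not large, then $I$ contains at least $(L-h)/r-2$ complete runs. Each
has at least $r/20$ medium rows, and these lie in $D_j$. Hence $c\ge L/25$.
Since $E(I,\lceil y\rceil)\le4\eta L$, the claim again follows from (T1).
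\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $\tau$ be a cut of $D=D(w_a)$. We must prove \eqref{holes}. If
$0<\tau_j\le h$, then resetting $\tau_j$ to $0$ lowers the left side by
$\tau_j$ and the right side by at most $\tau_j$. If $j>p$ and $\tau_j\ge p$,
then raising $\tau_j$ to $j-1$ preserves the left side and does not lower the
right side. So we may assume that
\begin{equation}\label{normal}
\text{each $\tau_j$ is $0$ or exceeds $h$, \ and for $j>p$ either $\tau_j<p$ or
$\tau_j=j-1$.}
\end{equation}
For $(i-1)/n<t\le i/n$, put
\[u(t)=\frac1n\#\{j\le p\colon\tau_j\ge i\},\qquad
v(t)=\frac1n\#\{j>p\colon\tau_j\ge i\}.\]
These functions satisfy the hypotheses of Lemma \ref{analytic}, and we keep the
notation of that lemma. Thus $Kn^2=\sum_j\tau_j$, and $dn$ is the number of
$j>p$ with $\tau_j<p$. All error terms below are uniform in $a$, $\alpha$ and
$\tau$.

\medskip
Case 1. $d\ge\eta$ or $\int_0^\theta(\theta-t-u)\,dt\ge\eta^2/2$. Since
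$K\le1/2$, Lemma \ref{analytic} gives $J\ge\delta K$ for some $\delta>0$
depending only on $\eps$.

We first estimate the left side of \eqref{holes}. For $j\le p$, the set
$[\tau_j]\setminus D_j$ contains all initial and small rows of $[\tau_j]$, with
at most $r$ exceptions. By admissibility, \eqref{normal} and $r=o(h)$, its size
is at least $n\int_0^{\tau_j/n}(1-f)\,dt-o(\tau_j)$. For $j>p$, its size is at
least $(1-1/r)\min(\tau_j,p)$. So the left side is at least
\[n^2\Bigl(\int_0^\theta(k-fu)\,dt-o(K)\Bigr).\]

The right side equals $\sum_{y=1}^{k_1}\#\{i\colon k_i\ge y,\ \alpha_i<y\}$.
Each set $\{i\colon k_i\ge y\}$ is an interval, so (T1) bounds this sum by
\[(1+o(1))\sum_i\frac{k_i(k_i+1)}{2(m_i+1)}+k_1\ln^4n.\]
Here $m_i+1\ge(1-o(1))(n-i+1)$, and $k_1\le Kn^2/h$ by \eqref{normal}. In
particular, $\sum_ik_i/(m_i+1)=O(k_1\ln n)$ and $k_1\ln^4n$ are both $o(Kn^2)$.
Also $\int_0^1\frac{k^2}{2(1-t)}\,dt\le K/2$. So the right side is at most
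\[n^2\Bigl(\int_0^1\frac{k^2}{2(1-t)}\,dt+o(K)\Bigr).\]
The left side minus the right side is thus at least $n^2(J-o(K))\ge0$.

\medskip
Case 2. $d<\eta$ and $\int_0^\theta(\theta-t-u)\,dt<\eta^2/2$. We prove
\eqref{boxes}. Let $I_j=[\lambda_j]\setminus[\tau_j]$ and $c_j=|D_j\cap I_j|$.
Then the left side of \eqref{boxes} is $\sum_jc_j$, and $m_i-k_i$ is the number
of intervals $I_j$ containing $i$.

For $i\le p$, let $y_i=\#\{j\colon i<j\le p,\ \tau_j<i\}=p-i-nu(i/n)$. Since
$y_{i+1}\ge y_i-1$ and $y_p=0$, we have
\[\frac12\Bigl(\max_iy_i\Bigr)^2\le\sum_iy_i
\le n^2\int_0^\theta(\theta-t-u)\,dt<\frac{\eta^2n^2}{2}.\]
Hence each row lies in fewer than $\eta n$ intervals $I_j$ with $j\le p$. By
\eqref{normal}, it also lies in at most $dn<\eta n$ intervals with $j>p$.

Divide the columns into two classes, large and not large. For $i\in I_j$, let
$\rho(i,j)$ be the number of columns $j'\le j$ in the class of $j$ with
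$i\in I_{j'}$. For these columns, the numbers $\lambda_{j'}$ are distinct
elements of $I_j$. In the large class they also belong to $D_j$. Therefore
\begin{equation}\label{rank}
\rho(i,j)\le
\begin{cases}
\min(c_j,2\eta n),&\text{if $j$ is large,}\\
\min(|I_j|,\eta n),&\text{otherwise.}
\end{cases}
\end{equation}
Suppose that row $i$ lies in $e_1$ intervals of one class and $e_2$ of the
other. Within these classes, $\rho(i,j)$ takes the values $1,\ldots,e_1$ and
$1,\ldots,e_2$, once each. So
\begin{align*}
(\alpha_i-k_i)_+=(e_1+e_2-\bar\alpha_i)_+
&\le(e_1-\bar\alpha_i/2)_++(e_2-\bar\alpha_i/2)_+\\
&\le\#\{j\colon i\in I_j,\ \bar\alpha_i<2\rho(i,j)\}.
\end{align*}
It therefore suffices to show, for each nonempty $I_j$, that
\[\#\{i\in I_j\colon\bar\alpha_i<2\rho(i,j)\}\le c_j.\]
For $j\le n/3$, this follows from \eqref{rank} and Lemma \ref{suffix}. For
$j>n/3$, condition \eqref{normal} gives $\tau_j<p$, so $c_j\ge j-p\ge n/40$. By
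\eqref{rank} and (T1), the count is at most
\[\#\{i\colon\bar\alpha_i<4\eta n\}
\le\Bigl(4\eta\Bigl(1+\ln\frac1{4\eta}\Bigr)+o(1)\Bigr)n<\frac n{40}.\]
This proves \eqref{boxes}, and the lemma follows from Lemma \ref{hall}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
By Lemma \ref{length}, we can choose an admissible $a$ with
$|\ell(w_a)-n^2/4|\le n$. Let $\alpha\in B$ be typical with
$|\alpha|=\ell(w_a)$. The filling given by Lemma \ref{key} has $\ell(w_a)$
letters, so its weight is exactly $\alpha$. By Theorem \ref{support},
$\alpha\in\supp(\Sch_{w_a})$. By \eqref{boxsize} and Lemmas \ref{llt} and
\ref{typical}, the number of such $\alpha$ is
\[(1+o(1))\,|B|\,\frac{M_n}{n!}\ge(1-\xi-\eps-o(1))M_n.\qedhere\]
\end{proof}

Theorems \ref{upper} and \ref{lower} together prove Theorem \ref{main}.

\section{Proof of Theorem \ref{groth}}\label{grsec}

We use four known results. Recall that the code of $v$ is the vector with
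entries $\#\{j>i\colon v(j)<v(i)\}$. In the lexicographic order with
$x_n>\cdots>x_1$, it is the leading exponent of $\Sch_v$.
\begin{itemize}
\item[(G1)] We have $\supp(\Sch_w)\subseteq\supp(\Gro_w)\subseteq U(w)$; see
M\'esz\'aros, Setiabrata and St.\,Dizier \cite{MSS}.
\item[(G2)] Up to an overall sign, each homogeneous component of $\Gro_w$ is a
nonnegative combination of Schubert polynomials (Lenart \cite{Len}).
\item[(G3)] Let $L_i$ be the length of a longest increasing subsequence of $w$
beginning with $w(i)$. In the above order, the top-degree component of $\Gro_w$
has leading exponent $(n-i+1-L_i)_{i\in[n]}$ (Pechenik, Speyer and Weigandt
\cite{PSW}).
\item[(G4)] The set $\supp(\Gro_w)$ is $M^\natural$-convex (Nguyen-Dang and
Wang \cite{NW}, Cid-Ruiz \cite{Cid}). In particular, it is the set of integer
vectors satisfying upper and lower bounds on the sums $\sum_{i\in S}\alpha_i$,
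$S\subseteq[n]$. So it contains every integer vector lying coordinatewise
between two of its elements.
\end{itemize}

The upper bound in Theorem \ref{groth} follows from (G1) and Theorem
\ref{upper}.

For the lower bound, keep the notation of Section \ref{proofs}, and let $w=w_a$
with $a=(0,\ldots,0)$. By Lemmas \ref{length} and \ref{typical} and Chebyshev's
inequality, all but a fraction $o(1)$ of the vectors $\alpha\in B$ are typical
and satisfy $|\alpha|\ge\ell(w_{a^-})$. We show that every such $\alpha$ lies
in $\supp(\Gro_w)$. Since $\eps$ is arbitrary, the theorem then follows from
\eqref{boxsize}. By (G4), it suffices to find
$\alpha',\alpha''\in\supp(\Gro_w)$ with $\alpha'\le\alpha\le\alpha''$.

By Lemma \ref{key}, $D(w_{a^-})$ has a filling of weight at most $\alpha$. The
description (i)--(iii) shows that each column of $D(w)$ is contained in the
corresponding column of $D(w_{a^-})$. Restricting the filling gives
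$\alpha'\in\supp(\Sch_w)$ with $\alpha'\le\alpha$.

We now find $\alpha''$. For $w$, the number $L_i$ equals $1$ in a large row,
$q-s+2$ in a small row of the $s$-th run, and $q+h-i+2$ in an initial row. Let
$v$ be the permutation with code $(n-i+1-L_i)_i$. By (G2) and (G3), we have
$\supp(\Sch_v)\subseteq\supp(\Gro_w)$.

The entry $v(i)$ is the $L_i$-th largest value not used earlier. Hence the
initial rows receive $n-q-h,\ldots,n-q-1$ in increasing order, and row $h+1$
receives $n-q$. The large rows of the runs receive $n,n-1,\ldots,n-q+1$, and
all remaining rows receive the remaining values in decreasing order.

So the columns $1,\ldots,h+1$ of $D(v)$ are empty, and its large columns
$j\le p$ are those of $D(w)$. Every other column $j$ is $[j-1]$, and we fill
its boxes with their row indices. Let $e_i$ be the number of large columns
$j\le p$ with $\lambda_j\ge i$. The columns just filled contain the letter $i$
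exactly $m_i-e_i$ times.

For a nonempty large column $j\le p$, put
\[N_j=\bigl\{i\in[\lambda_j]\colon
\bar\alpha_i<|D_j\cap[i,\lambda_j]|\bigr\}.\]
By Lemma \ref{suffix}, $|N_j\cap I|\le|D_j\cap I|$ for every interval
$I\subseteq[\lambda_j]$ containing $\lambda_j$. Thus the letters of $N_j$ can be
placed in distinct boxes of the column, respecting the flag condition. The sets
of letters with this property are the independent sets of a transversal matroid
of rank $|D_j|$. So the column has a filling that uses every letter of $N_j$.

For fixed $i$, as $j$ runs over the large columns $j\le p$ with
$\lambda_j\ge i$, the numbers $|D_j\cap[i,\lambda_j]|$ are $1,\ldots,e_i$.
Hence $i$ belongs to $(e_i-\bar\alpha_i)_+$ of the sets $N_j$. The weight
$\alpha''$ of the resulting filling of $D(v)$ therefore satisfies
\[\alpha''_i\ge m_i-e_i+(e_i-\bar\alpha_i)_+\ge m_i-\bar\alpha_i=\alpha_i.\]
By Theorem \ref{support}, $\alpha''\in\supp(\Sch_v)\subseteq\supp(\Gro_w)$.
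This proves Theorem \ref{groth}. \qed

\begin{thebibliography}{99}\small

\bibitem{ARY} A. Adve, C. Robichaux and A. Yong, An efficient algorithm for
deciding vanishing of Schubert polynomial coefficients, Adv. Math. 383 (2021),
107669.

\bibitem{Ben} E.A. Bender, Central and local limit theorems applied to
asymptotic enumeration, J. Combin. Theory Ser. A 15 (1973), 91--111.

\bibitem{CS} J.C.-A. Chou and L. Setiabrata, Asymptotically maximal
Schubitopes, preprint, 2025.

\bibitem{Cid} Y. Cid-Ruiz, On the support of double Grothendieck polynomials,
arXiv:2609.30675.

\bibitem{FGPS} N.J.Y. Fan, P.L. Guo, S.C.Y. Peng and S.C.C. Sun, Lattice points
in the Newton polytopes of key polynomials, SIAM J. Discrete Math. 34 (2020),
1281--1289.

\bibitem{FMS} A. Fink, K. M\'esz\'aros and A. St.\,Dizier, Schubert polynomials
as integer point transforms of generalized permutahedra, Adv. Math. 332 (2018),
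465--475.

\bibitem{GL} P.L. Guo and Z. Lin, Schubert polynomials and patterns in
permutations, arXiv:2412.02932.

\bibitem{LS} A. Lascoux and M.-P. Sch\"utzenberger, Polyn\^omes de Schubert,
C. R. Acad. Sci. Paris S\'er. I Math. 294 (1982), 447--450.

\bibitem{Len} C. Lenart, Noncommutative Schubert calculus and Grothendieck
polynomials, Adv. Math. 143 (1999), 159--183.

\bibitem{MSS} K. M\'esz\'aros, L. Setiabrata and A. St.\,Dizier, On the support
of Grothendieck polynomials, Ann. Comb. 29 (2025).

\bibitem{MTY} C. Monical, N. Tokcan and A. Yong, Newton polytopes in algebraic
combinatorics, Selecta Math. (N.S.) 25 (2019), Paper No. 66.

\bibitem{NW} K.-H. Nguyen-Dang and Z. Wang, Chern flow and Chern moment
algebras, arXiv:2609.02850.

\bibitem{PSW} O. Pechenik, D.E. Speyer and A. Weigandt, Castelnuovo--Mumford
regularity of matrix Schubert varieties, Selecta Math. (N.S.) 30 (2024).

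\bibitem{Sta} R.P. Stanley, Some Schubert shenanigans, arXiv:1704.00851.

\end{thebibliography}

\end{document}
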